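\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{bm}
\begin{document}

\title{Fractional Hall Response After a Topological Quench of Interacting Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inverting the mass of a free Dirac cone changes its Hall conductivity by $2e^2/3h$. We prove that weak short-range interactions leave this fraction intact. We drive the Haldane model through its transition at fixed interaction strength and let the gap tend to zero, so that the interaction becomes arbitrarily large compared with the gap. For a dense class of drives, of any amplitude in units of the gap, the many-body current converges to that of a free Dirac cone on times of the order of the inverse gap. This holds beyond linear response. For a symmetric quench that is fast compared with the gap and slow compared with the bandwidth, the time-averaged Hall conductivity changes by exactly $2e^2/3h$.
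\end{abstract}

\maketitle

\section{INTRODUCTION}

Can a non-equilibrium Hall response be as insensitive to interactions as an equilibrium one? \"Unal, Mueller and Oktel found that a symmetric quench of the mass of one Dirac cone changes the Hall conductivity by $2e^2/3h$ \cite{Unal}. They derived this for a free cone and confirmed it numerically in the non-interacting Haldane model \cite{Haldane}. Other works treat general quenches \cite{Dehghani,Wang,Caio}, slow ramps \cite{Hu,Ulcakar} and interband coherences \cite{Wilson,Xu}. All of them rely on the independent evolution of each momentum mode. Interactions remove this property, and no topological invariant protects the fraction. Indeed, approximate simulations of large quenches find that interactions can drive the Hall response to a thermal value \cite{Schuler}.

Exact results for interacting systems stop short of this problem. In equilibrium, the transition of the weakly interacting Haldane model has been constructed, and the Hall conductivity is known to be universal near and on it \cite{GJMP,GMP,FGR}. Many-body adiabatic theorems assume that the gap stays open \cite{BDF,MT}. Greenblatt, Lange, Marcelli and Porta control real-time dynamics by rotating each order of the Duhamel series to imaginary time, which requires a weak drive \cite{GLMP}. A topological quench closes the gap, and its amplitude exceeds the gap.

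Here we prove that, near the transition, the current of the driven interacting model equals that of a free Dirac cone plus a constant background Hall term. The coupling $U$ is small compared with the bandwidth, but it stays fixed as the gap tends to zero. The evolution therefore lasts arbitrarily longer than any fixed power of $1/U$. The interaction shifts the transition and renormalizes the velocity and the mass. None of these changes affects the fraction $2/3$.

We take from Ref.~\cite{GLMP} the idea of using drives that are periodic in imaginary time. The new step is to dispense with the expansion in the drive. For such drives the imaginary-time Dirac operator has a bounded inverse at every amplitude, even when the real-time gap closes. The drive can then be kept exactly at low energies, where the interaction is small. At high energies the drive is small, and we use the renormalization group, adapting methods of Refs.~\cite{GJMP,GMP,GMR}.

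Section~\ref{sec:cone} treats the free cone. Section~\ref{sec:model} states the results for the interacting model and passes to imaginary time. Section~\ref{sec:rg} integrates out the interaction, and Sec.~\ref{sec:current} identifies the current. Section~\ref{sec:summary} summarizes the results and their limits.

\section{SINGLE DIRAC CONE}\label{sec:cone}

\subsection{Drives and Current}

We set $\hbar$ and the charge to one, so that $e^2/h=1/2\pi$. A drive $f(s)=(a_1,a_2,m)$ consists of a uniform vector potential and a mass, as functions of a time $s$. We call it \emph{admissible} if $m(-\infty)\ne0$ and
\begin{equation}
f(s)=F(e^{\eta s}),
\end{equation}
where $\eta>0$ and $F$ is entire and real on the real axis. There is no restriction on the size of $F$. By the Weierstrass theorem, admissible drives uniformly approximate any continuous drive on $[-\infty,s_{\max}]$.

The cone has Hamiltonian $\bm d\cdot\bm\sigma$, with $\bm d=(c\vec q,\zeta m)$, $\vec q=\vec p+\vec a(s)$ and constants $c,\zeta>0$. The state of the mode $\vec p$ is $\Pi_{\vec p}=(1+\bm n\cdot\bm\sigma)/2$, where
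\begin{equation}\label{bloch}
\dot{\bm n}=2\bm d\times\bm n,\qquad \bm n(-\infty)=-\hat{\bm d}(-\infty).
\end{equation}
The current density is
\begin{equation}\label{jD}
j^D_i(s)=\lim_{\Lambda\to\infty}c\int_{q<\Lambda}\frac{d^2q}{(2\pi)^2}\,n_i ,\qquad i=1,2.
\end{equation}

To see that the limit exists, define
\[
\bm n^{(1)}=\frac{\bm d\times\dot{\bm d}}{2|\bm d|^3},\qquad
\bm n^{(2)}=-\frac{\hat{\bm d}\times\dot{\bm n}^{(1)}}{2|\bm d|}.
\]
The vector $-\hat{\bm d}+\bm n^{(1)}+\bm n^{(2)}$ solves Eq.~(\ref{bloch}) up to the error $\dot{\bm n}^{(2)}$. This error is $O(q^{-3})$ and decays exponentially as $s\to-\infty$. Since the evolution is a rotation,
\begin{equation}\label{adiab}
\bm n=-\hat{\bm d}+\bm n^{(1)}+O(q^{-3}).
\end{equation}
The in-plane parts of the first two terms are odd in $\vec q$ up to $O(q^{-3})$. Hence Eq.~(\ref{jD}) converges, with error $O(1/\Lambda)$.

\subsection{Hall Response}\label{sec:hall}

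Let $\theta(s)=1-\exp(-e^{s/\tau})$, a smooth step of width $\tau$. We invert the mass near $s=0$ and switch on a force $e_0$ near $s=s_0$:
\begin{equation}\label{quench}
m=2\theta(s)-1,\qquad \dot a_1=e_0\theta(s-s_0),\qquad a_2=0,
\end{equation}
with $a_1(-\infty)=0$. This drive is admissible with $\eta=1/\tau$.

The Hall response is $C^D(s)=2\pi\,\partial j_2^D/\partial e_0$ at $e_0=0$. We average it over a late window, $\overline{C^D}=\int C^D(Tu)\varpi(u)\,du$, where $\varpi$ is a smooth probability density supported in $[1,2]$. We claim that
\begin{equation}\label{berry}
\lim_{s_0\to\infty}\lim_{T\to\infty}\overline{C^D}
=\frac1{2\pi}\int d^2q\,[1-2P_2(q)]\,\Omega(q).
\end{equation}
Here $P_2$ is the final occupation of the upper band at $e_0=0$, $\Omega=c^2\zeta/2E^3$, and $E^2=c^2q^2+\zeta^2$. The formula is well known \cite{Dehghani,Wang,Caio}. We derive it because the coherences grow in time at fixed $q$, so their neglect needs justification.

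Let $\bm n^0$ be the solution at $e_0=0$, and let $\delta\bm n=\partial\bm n/\partial e_0$ at fixed $\vec q$ and $e_0=0$. With $\partial_1=\partial/\partial q_1$,
\begin{equation}\label{dn}
\delta\dot{\bm n}=2\bm d\times\delta\bm n-\theta(s-s_0)\,\partial_1\bm n^0 .
\end{equation}
Since $\partial\bm d/\partial e_0$ is independent of $q$, the estimate leading to Eq.~(\ref{adiab}) may be differentiated in $e_0$. This justifies differentiating under the integral in Eq.~(\ref{jD}). It also gives $\delta n_2=O(s^2q^{-3})$ at large $s$ and $q$. Momenta $q>T^3$ therefore contribute $O(1/T)$ to the average.

Let $\bm\ell(s)$ be the solution of $\dot{\bm\ell}=2\bm d\times\bm\ell$ at $e_0=0$ that tends to $\hat{\bm d}$ as $s\to+\infty$. Write $\bm n^0=-I\bm\ell+\bm n_\perp$, with $I=1-2P_2$. The length $|\bm n_\perp|$ is constant in time, and it is $O(q^{-3})$ by Eq.~(\ref{adiab}). At late times $\bm d$ is constant and $\bm n_\perp$ precesses at frequency $2E$, up to errors that decay faster than any exponential. To that accuracy Eq.~(\ref{dn}) gives
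\begin{equation}\label{late}
\delta\bm n=I\frac{c\,\bm d\times\hat{\bm x}}{2E^3}
+\Big[\frac{a_1(s)}{e_0}\partial_1I+w\Big]\hat{\bm d}+\text{osc}.
\end{equation}
The oscillating terms are polynomials in $s$ times $e^{\pm2iEs}$. Their coefficients, and the errors, grow at most polynomially in $q$. Since $E\ge\zeta$ and $\varpi$ is smooth, their average over the window, integrated over $q<T^3$, tends to zero. The term $\hat d_2\partial_1I\propto q_1q_2$ has zero angular average. The first term gives the right side of Eq.~(\ref{berry}).

It remains to treat the constant $w$. Projecting Eq.~(\ref{dn}) on $\bm\ell$ shows that $w$ is the non-oscillating part of
\[
\int_{-\infty}^s ds'\,\theta(s'-s_0)\,\partial_1\bm\ell\cdot\bm n_\perp .
\]
The factor $\partial_1\bm\ell\cdot\bm n_\perp$ equals $\mathrm{Re}(\xi e^{2iEs'})$, with $\xi=O(|\bm n_\perp|)$, plus a remainder. The remainder is at most $|\bm n_\perp|$ times a function that grows linearly as $s'\to-\infty$ and decays faster than any exponential as $s'\to+\infty$. Using $\theta(s)\le e^{s/\tau}$, we obtain
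\[
w=\mathrm{Re}(\xi'e^{2iEs_0})+O(|\bm n_\perp|e^{-s_0/\tau}),
\]
where $\xi'=O(|\bm n_\perp|)$ is independent of $s_0$. As $|\bm n_\perp|$ is integrable, the Riemann--Lebesgue lemma removes this contribution when $s_0\to\infty$. This proves Eq.~(\ref{berry}). The same calculation with $m\equiv\pm1$ gives $\pm1/2$.

As $\tau\to0$, $\int|m-\mathrm{sgn}\,s|\,ds\to0$, so $P_2$ tends to its sudden value $\zeta^2/E^2$. By dominated convergence, Eq.~(\ref{berry}) tends to
\begin{equation}\label{sixth}
\frac12\int_0^1(1-2u^2)\,du=\frac16,\qquad u=\zeta/E,
\end{equation}
which is the value found in Ref.~\cite{Unal}. It depends on neither $c$ nor $\zeta$.

\section{THE INTERACTING HALDANE MODEL}\label{sec:model}

\subsection{Model and Results}

Consider spinless fermions on a honeycomb torus of $L\times L$ cells and area $\mathcal A$, with $L$ a multiple of three:
\begin{equation}\label{H}
H=\sum_{\vec k}\psi^\dagger_{\vec k}\big[\mathcal H(\vec k+\vec A;M)-\mu\big]\psi_{\vec k}
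+U\sum_{i\ne j}u_{ij}\hat n_i\hat n_j .
\end{equation}
Here $\mathcal H$ is the Haldane Bloch matrix, written with the true site positions. It has hoppings $t_1$ and $t_2e^{\pm i\phi}$ and sublattice potentials $\pm M$. We assume $0<t_2<t_1/3$ and $\sin\phi\ne0$. At $M=3\sqrt3t_2\sin\phi$ the free Fermi surface at half filling is then a single Dirac point $\vec k_D$ \cite{Haldane}. We orient the axes so that this cone has the chirality used in Sec.~\ref{sec:cone}. The real potential $u_{ij}$ has finite range and depends only on distance.

Given an admissible drive and a small energy $\epsilon$, we set
\begin{equation}
M(t)=M_C+\epsilon\,m(\epsilon t),\qquad \vec A(t)=\epsilon\,\vec a(\epsilon t).
\end{equation}
The system starts at $t=-\infty$ in the Gibbs state of $H(-\infty)$ and evolves unitarily. We take the inverse temperature $\beta$ to be a multiple of $2\pi/\epsilon\eta$, and we include the ground-state limit $\beta\to\infty$. The current density is $\vec J(t)=\mathcal A^{-1}\langle\partial H/\partial\vec A\rangle_t$.

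\textbf{Theorem 1.} \emph{There is $U_0>0$ such that for each $|U|\le U_0$ there are real numbers $M_C,\mu,c,\zeta,C_b$ with the following property. For every admissible drive and every $s_{\max}$ there is a constant $K$ such that}
\begin{equation}\label{main}
\Big|\frac{\vec J(s/\epsilon)}{\epsilon^2}-\vec j^{\,D}(s)
-\frac{C_b}{2\pi}\,\hat z\times\dot{\vec a}(s)\Big|\le K\sqrt\epsilon
\end{equation}
\emph{for all $s\le s_{\max}$, all small $\epsilon$, and all $\beta,L$ large enough depending on $\epsilon$. The numbers $M_C,\mu,c$ differ from their free critical values by $O(U)$, and $\zeta=1+O(U)$.}

Neither $U_0$ nor the five numbers depend on the drive. The force $\epsilon^2\dot{\vec a}$ may be any fixed multiple of the squared gap, so the theorem covers the nonlinear response as well. For $m\equiv\pm1$ it gives Hall conductivities $C_b\pm1/2$, which identifies $M_C$ as the interacting transition point.

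Now use the drive (\ref{quench}). Let $J_2^0$ be the current with the same force but no quench, $m\equiv-1$. The change in Hall conductivity, in units of $e^2/h$, is
\[
\delta C(s)=\lim_{e_0\to0}\lim_{\epsilon\to0}
\frac{2\pi\,[J_2(s/\epsilon)-J_2^0(s/\epsilon)]}{\epsilon^2e_0},
\]
where any limit point as $\beta,L\to\infty$ is taken first.

\textbf{Theorem 2.} \emph{For every $|U|\le U_0$ and $\tau>0$,}
\begin{equation}\label{twothirds}
\lim_{s_0\to\infty}\lim_{T\to\infty}\overline{\delta C}
=1-\frac1\pi\int d^2q\,P_2\,\Omega ,
\end{equation}
\emph{and the right side tends to $2/3$ as $\tau\to0$.}

Indeed, $C_b$ cancels in the difference, and Eqs.~(\ref{berry}) and (\ref{sixth}) give the claim, with $1/6+1/2=2/3$. The rest of the paper proves Theorem~1.

\subsection{Imaginary Time}\label{sec:wick}

The matrix $H(z)$ is an entire function of $e^{\epsilon\eta z}$, so $H(z-i\beta)=H(z)$. Let $\mathcal U(z,z')$ be the propagator in complex time, and define
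\[
X(z)=\mathcal U(z-i\beta,z)=\mathrm T\exp\Big[-\int_0^\beta H(z-iy)\,dy\Big].
\]
Periodicity gives
\begin{equation}\label{mono}
X(z)=\mathcal U(z,z')X(z')\,\mathcal U(z,z')^{-1}.
\end{equation}
For real arguments $\mathcal U$ is unitary, and $X(z')\to e^{-\beta H(-\infty)}$ as $z'\to-\infty$. Hence $X(z)$ has constant eigenvalues, and the evolved state is exactly
\begin{equation}\label{rho}
\rho(t)=X(t)/\mathrm{Tr}\,X(t).
\end{equation}
This is a resummed form of the Wick rotation of Ref.~\cite{GLMP}. It shows that $\vec J(s/\epsilon)$ is an entire function of $e^{\eta s}$.

Fix $s_1=s_{\max}+1$ and put $f_E(y)=f(s_1-iy)$. For a complex periodic source $f(y)$, let $Z[f]$ be the trace of the imaginary-time evolution with $(\vec A,M-M_C)=\epsilon f(\epsilon\,\cdot)$. Let $W[f]=-(\epsilon^3\beta\mathcal A)^{-1}\ln Z[f]$. By Eq.~(\ref{rho}) and cyclicity of the trace,
\begin{equation}\label{probe}
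\partial_\lambda W[f_E+\lambda e^{il\eta y}\hat e_i]\big|_{\lambda=0}
=e^{l\eta s_1}J_{i,l},
\end{equation}
where $J_{i,l}$ is the coefficient of $e^{l\eta s}$ in $\epsilon^{-2}J_i(s/\epsilon)$. It suffices to find the left side with error $O((1+l)^2\sqrt\epsilon)$, since these errors are summable for $s\le s_1-1$.

We also need Eq.~(\ref{mono}) for one particle. Let $h_{\vec p}(s)=\bm d\cdot\bm\sigma+\zeta'm$, with $|\zeta'|<\zeta$, and
\begin{equation}\label{Dirac}
\mathcal D=\partial_y+h_{\vec p}(s_1-iy).
\end{equation}
The evolution over one period has eigenvalues $e^{-2\pi\varepsilon_\pm/\eta}$, where $\varepsilon_-<0<\varepsilon_+$ are the \emph{initial} band energies. Its spectral projector for $\varepsilon_-$ is entire in $e^{\eta s}$, and for real $s$ it equals $\Pi_{\vec p}(s)$.

Let $\mathcal U_{\vec p}(y,y')$ propagate solutions of $\mathcal D\psi=0$. The kernel of $G=\mathcal D^{-1}$ is
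\begin{equation}\label{green}
G_{\vec p}(y,y')=\mathcal U_{\vec p}(y,y')\big[1_{y>y'}-\Pi_{\vec p}(s_1-iy')\big].
\end{equation}
It decays exponentially in $|y-y'|$, uniformly on bounded sets of $\vec p$. At large $|\vec p\,|$ the Neumann series in the source converges. Therefore \emph{$\mathcal D^{-1}$ is bounded for every admissible drive.} Summing over images gives a uniform bound on the torus.

\section{RENORMALIZATION}\label{sec:rg}

\subsection{A Single Scale}

We regard Grassmann fields on the space-time torus as (anti)periodic functions of $x\in\mathbb R^3$. A \emph{potential} $V$ is a sum of monomials
\[
\int\mathcal K(dx_1\cdots dx_{n+n'})\prod_{i\le n}\Psi_i(x_i)\prod_{i>n}\Xi_i(x_i),
\]
with $x_1$ restricted to one copy of the torus. Each $\Psi_i$ is a component of $\psi$ or $\bar\psi$, and these occur in equal numbers. Each $\Xi_i$ is a component of the source. Every factor carries at most two derivatives. The complex measure $\mathcal K$ is invariant under time and lattice translations.

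The \emph{dimension} $\mathfrak d$ of a monomial is $n+n'$ plus the number of derivatives. Let $|\mathcal K|$ be the total variation per unit volume, weighted by $\exp\sqrt{\mathrm{diam}\{x_i\}}$. For a small $r>0$, fixed below, set
\[
\|V\|_\kappa=\sum\kappa^n r^{n'}|\mathcal K| .
\]

A covariance $g$, including its derivative components, is described by two constants. The \emph{determinant constant} $b$ bounds every $k\times k$ determinant $\det[t_{ij}g(x_i,x_j')]$ by $b^{2k}$, whenever the $t_{ij}$ are inner products of unit vectors. The \emph{decay constant} $\alpha$ bounds the integral of $|g(x,x')|e^{\sqrt{|x-x'|}}$ over translates of either point, with lattice sums weighted by the cell area.

Define
\[
\mathcal I(V)(\psi)=-\ln\int dP_g(\psi')\,e^{-V(\psi+\psi')}.
\]
We use the standard tree formula for its term $\mathcal I_l$ of order $l$ in $V$ \cite{Lesniewski,SW,GMR}. This term is $1/l!$ times a signed sum over trees on $l$ labeled monomials. Each line contracts two fields with $g$. The other contracted fields give a determinant of the above type, averaged over a probability measure.

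There are $(l-2)!/\prod(d_i-1)!$ trees with degrees $d_i$. Put $\kappa=b+2$, let $h\ge1$, and give external fields the weight $h\kappa$. Assign $\alpha/h^2$ to each line and $h$ to each of its ends. A monomial with $n$ fields then contributes at most
\[
\sum_d d\binom nd h^d(h\kappa+b)^{n-d}\le(h\kappa+b+2h)^n\le(2h\kappa)^n .
\]
The square root of the diameter is subadditive along trees. Consequently
\begin{equation}\label{tree}
h^{-2}\|\mathcal I_l(V)\|_{h\kappa}\le\alpha^{l-1}\big(h^{-2}\|V\|_{2h\kappa}\big)^l ,
\end{equation}
the case $l=1$ being immediate. The bound is multilinear, so in these norms $\mathcal I$ is analytic and has Lipschitz constant at most $2$ on the ball of radius $1/4\alpha$.

On the torus, the image sums in the tree lines can be unfolded onto $\mathbb R^3$, and only the determinants depend on $\beta$ and $L$. By dominated convergence, the finite-volume $\mathcal I(V)$ tends in norm to its infinite-volume version. At fixed $\epsilon$ we use finitely many steps. We may thus estimate kernels in infinite volume and then take $\beta,L$ large.

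After each integration we set aside the terms with $n=0$. In the rest we substitute $\psi(x)\to\gamma^{-1}\psi(x/\gamma)$ and $f(x)\to\gamma^{-1}f(x/\gamma)$, with $\gamma\ge4$. This multiplies the total variation per unit volume by $\gamma^{3-\mathfrak d}$.

We then Taylor expand each monomial with $\mathfrak d\le3$ about $x_1$, with an integral remainder of dimension four, as in Ref.~\cite{GMR}. The local terms have lattice-periodic coefficients. These can be replaced by their means, because the remaining fields have momenta much smaller than the reciprocal lattice vectors. The result is
\begin{equation}\label{trim}
\int\bar\psi\,(\nu+z\cdot k+\Gamma\cdot f)\,\psi+V^{\rm irr},\qquad k=-i\partial,
\end{equation}
where all monomials of $V^{\rm irr}$ have $\mathfrak d\ge4$. The local couplings $\nu,z,\Gamma$ are Taylor coefficients of the bilinear kernels at zero momenta.

At step $j$ we take $h=2^j$ and use the norm $\|V\|_{(j)}=4^{-j}\|V\|_{2^{j+1}\kappa}$. The growing weight is needed in Sec.~\ref{sec:last}. Passing from the left side of Eq.~(\ref{tree}) to $\|\cdot\|_{(j+1)}$ costs $4^{n-1}$, and
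\[
4^{n-1}\gamma^{3-\mathfrak d}\le64/\gamma\qquad(\mathfrak d\ge4).
\]
A Taylor remainder from points at diameter $R$ carries the factor
\[
\gamma^{3-\mathfrak d}(R/\gamma)^{4-\mathfrak d}e^{\sqrt{R/\gamma}}\le\text{const}\;\gamma^{-1}e^{\sqrt R}.
\]
Thus $V_j\mapsto V^{\rm irr}_{j+1}$ has Lipschitz constant at most $K_0/\gamma$ on $\|V_j\|_{(j)}\le1/4\alpha$, with an absolute constant $K_0$. We fix $\gamma$ so that $K_0/\gamma\le\frac12\gamma^{-1/2}$.

\subsection{Flow at the Critical Point}

We measure momenta from $\vec k_D$ in units of a small cutoff $k_c$. Let $D_0(k)$ be the inverse propagator of the free critical lattice model. Let $\chi$ be a radial cutoff equal to $1$ for $|k|\le1/2$ and $0$ for $|k|\ge1$. We take it in the Gevrey class of order $4/3$. The fluctuation covariances below then decay like $e^{-\text{const}\,|x|^{3/4}}$ and have finite $\alpha$.

The Dyson series represents $Z[f]$ as a Grassmann integral with covariance $D_0^{-1}$. The potential contains the interaction, the source terms, and constant shifts $\nu^b\in\mathbb R^2$ of $\mu$ and $M_C$.

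We first integrate out the covariance $(1-\chi)D_0^{-1}$. The time-ordered covariance of any self-adjoint one-particle Hamiltonian has determinant constant at most $2$ in lattice units, uniformly in $\beta$ and $L$ (Ref.~\cite{DRS}, Theorem~8). The covariance $\chi D_0^{-1}$ obeys Gram's inequality, and determinant constants add \cite{PS}. The bare potential is only quartic in the fermions, so Eq.~(\ref{tree}) applies, with any fixed weight, when $U$, $\nu^b$ and $r$ are small depending on $k_c$.

Next we introduce the dressed cone
\begin{equation}\label{D}
D(k)=\begin{pmatrix}iZ_Ak_0&v(k_1-ik_2)\\ \bar v(k_1+ik_2)&iZ_Bk_0\end{pmatrix}.
\end{equation}
The real $Z_{A,B}$ and complex $v$ differ from their free values by a small $z^b\in\mathbb R^4$. With $\delta D=D-D_0$, we add $\bar\psi\,\delta D\,\psi$ to the Gaussian action and subtract it from the potential. This term consists of a local part $z^b\cdot k$ and a dimension-four part of norm $O(k_c)$. The covariance becomes $\chi(D_0+\chi\,\delta D)^{-1}$, which equals $D^{-1}$ for $|k|\le1/2$.

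Step $0$ integrates out the difference between this covariance and $\chi(\gamma k)D^{-1}$, and produces $V_1$. Each later step integrates out
\[
g(k)=[\chi(k)-\chi(\gamma k)]D(k)^{-1}.
\]
These covariances are $O(1/|k|)$ and supported in $|k|\le1$, so Gram's inequality gives a common $b$. They also have a common $\alpha$, uniformly for small $k_c$ and $z^b$. We choose $k_c$, then $r$, then $U,\nu^b,z^b$ so small that step $0$ converges and $\|V_1\|_{(1)}\le1/16\alpha$.

Every step preserves two symmetries. A rotation by $2\pi/3$ acts on $\vec k$ and $\vec a$, and multiplies $\psi_B$ by a nontrivial cube root of unity relative to $\psi_A$. Hermiticity says that, for a real constant source, the adjoint of a bilinear kernel is its value at $-k_0$. It follows that $\nu$ is real and diagonal, that $z\cdot k$ has the form (\ref{D}), and that
\begin{equation}\label{Gamma}
\Gamma\cdot f=\begin{pmatrix}\Gamma_Am&v'(a_1-ia_2)\\ \bar v'(a_1+ia_2)&\Gamma_Bm\end{pmatrix}
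\end{equation}
with real $\Gamma_{A,B}$.

If $V$ is bilinear in the fermions, the fermionic part of $\mathcal I(V)$ is $V-VgV+\cdots$. It is again bilinear. It has the same local couplings as $V$, because $g$ vanishes near $k=0$. Let $V_j^{(4)}$ be the part of $V_j$ with $n\ge4$. Comparing the images of $V_j$ and $V_j-V_j^{(4)}$ by the Lipschitz bounds gives
\begin{equation}\label{quartic}
\|V^{(4)}_{j+1}\|_{(j+1)}\le\tfrac12\gamma^{-1/2}\|V_j^{(4)}\|_{(j)}
\end{equation}
and
\begin{gather}
\nu_{j+1}=\gamma(\nu_j+\Delta\nu_j),\qquad z_{j+1}=z_j+\Delta z_j,\nonumber\\
\Gamma_{j+1}=\Gamma_j+\Delta\Gamma_j.\label{flow}
\end{gather}
The three increments are $O(\|V_j^{(4)}\|_{(j)})=O(U\gamma^{-j/2})$. Comparing the initial steps with $U=0$ in the same way gives
\begin{equation}\label{init}
\nu_1=\frac{\gamma\nu^b}{k_c}+O(U),\qquad z_1=-z^b+O(U),
\end{equation}
and $\Gamma_1$ is within $O(U)$ of its free value.

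We now tune $\nu^b$ and $z^b$. Consider the compact convex set of sequences with
\[
|\nu^b|,|z^b|\le|U|^{1/2},\qquad|\nu_j|,|z_j|\le|U|^{1/2}\gamma^{-j/2}.
\]
Given such a sequence, compute $\Gamma_j$ and $V_j^{\rm irr}$ recursively, using the prescribed $\nu_j,z_j$ at each step. For small $U$, induction shows that the local part and $V_j^{\rm irr}$ each have norm at most $1/8\alpha$. The bounds on the increments therefore hold for all $j$. Define
\[
\nu_j'=-\sum_{i\ge j}\gamma^{j-i}\Delta\nu_i,\qquad z_j'=-\sum_{i\ge j}\Delta z_i .
\]
Obtain new $\nu^b,z^b$ by solving Eq.~(\ref{init}) with $\nu_1',z_1'$ on the left and the $O(U)$ terms held at their old values.

This map is continuous. Its output obeys the defining bounds with $O(U)$ in place of $|U|^{1/2}$. For $|U|\le U_0$, Schauder's theorem gives a fixed point, which solves Eqs.~(\ref{flow}) and (\ref{init}). This fixes $U_0$, $\mu$, $M_C$ and $D$ without reference to any drive. Along this trajectory $\nu_j$, $z_j$ and $\Gamma_j-\Gamma$ are $O(\gamma^{-j/2})$, where from now on $\Gamma=\lim_j\Gamma_j$.

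We compare with a free \emph{reference model}, started at step $1$ with covariance $\chi D^{-1}$ and potential $\int\bar\psi\,\Gamma\cdot f\,\psi$. Its local couplings stay equal to $(0,0,\Gamma)$. Let $\mathcal E_j$ be the fermion-free terms produced at step $j$. We include the first integration in $\mathcal E_0$ and put $\mathcal E_0^{\rm ref}=0$. Induction with the contraction factor $\frac12\gamma^{-1/2}$, followed by Eq.~(\ref{tree}) with $h=1$, yields
\begin{equation}\label{shadow}
\|V_j-V_j^{\rm ref}\|_{(j)}+\|\mathcal E_j-\mathcal E_j^{\rm ref}\|_\kappa=O(\gamma^{-j/2}).
\end{equation}

\subsection{The Scale of the Gap}\label{sec:last}

From here on, constants may depend on the drive. Take $f=f_E+\lambda\varphi$, where $\varphi$ is the probe of Eq.~(\ref{probe}) normalized in $C^2$, and $\lambda$ lies in a small complex disk. At step $j$ the source is $\delta_jf(\delta_j\,\cdot)$, with $\delta_j=\epsilon\gamma^j/k_c$. We stop at the largest $N$ for which
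\[
\delta_N\le\min\{1,\;r/(1+\|f_E\|_{C^2})\}.
\]
All series in the source converge for $j\le N$. Moreover $\delta_N$ is bounded below, and $\gamma^{-N/2}=O(\sqrt\epsilon)$.

Measure momenta $p$ in units of $\epsilon$. The reference model has cutoff $\chi_\Lambda=\chi(p/\Lambda)$ with $\Lambda=1/\delta_1$. The field still to be integrated has cutoff $\chi_<=\chi(\delta_Np)$. Write $\Phi=\Gamma\cdot f$.

Absorb $\sqrt{Z_{A,B}}$ and the phase of $v$ into the fields. At $\lambda=0$, the operator $D+\Phi$ then becomes $\mathcal D$ of Eq.~(\ref{Dirac}), with
\[
c=\frac{|v|}{\sqrt{Z_AZ_B}},\qquad\zeta'+\zeta=\frac{\Gamma_A}{Z_A},\qquad\zeta'-\zeta=\frac{\Gamma_B}{Z_B}.
\]
Thus $\zeta=1+O(U)$ and $\zeta'=O(U)$. The vector potential is rotated and scaled by $v'/v$, which leaves the drive admissible. By Sec.~\ref{sec:wick}, $\mathcal D^{-1}$ is bounded, and it stays bounded for small $\lambda$, uniformly in the probe.

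Since $\mathcal D^{-1}D=1-\mathcal D^{-1}\Phi$ is also bounded, $\mathcal D^{-1}(1-\chi_\Lambda)=O(1/\Lambda)$. Therefore $\mathcal D_\Lambda=D+\chi_\Lambda\Phi$ satisfies
\begin{equation}\label{inverse}
\mathcal D_\Lambda^{-1}=\mathcal D^{-1}+O(1/\Lambda)
\end{equation}
in operator norm.

Let $g_>=(\chi_\Lambda-\chi_<)D^{-1}$. Then $\|g_>\Phi\|=O(r)<1$, and $V_N^{\rm ref}=\bar\psi\,\Phi(1+g_>\Phi)^{-1}\psi$. We absorb this potential exactly into the last Gaussian integral. Its covariance changes from $\chi_<D^{-1}$ to
\begin{equation}\label{Shat}
\hat S=(1+g_>\Phi)\,\mathcal D_\Lambda^{-1}\chi_< .
\end{equation}
This operator is bounded uniformly in $\epsilon$, $\beta$ and $L$. Its momenta on both sides lie in the support of $\chi_<$, because $D\hat S=\chi_<(1-\Phi\mathcal D_\Lambda^{-1}\chi_<)$. Its kernel and the derivatives of its kernel are thus matrix elements between vectors of bounded norm. Gram's inequality gives a uniform determinant constant $\hat b$.

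The coordinates $x$ commute with $\Phi$, and their iterated commutators with $D$, $\chi_\Lambda$, $\chi_<$ and $g_>$ are bounded. The same is then true of $\hat S$. Hence the kernel of $\hat S$ on $\mathbb R^3$, and its derivatives, are $O((1+|x-x'|)^{-4})$. The torus kernel is its sum over images.

We can now apply Eq.~(\ref{tree}), with $h=1$ and without the diameter weight, to the covariance $\hat S$ and the potential $V_N-V_N^{\rm ref}$. Its proof needs only that the kernels are dominated by translation-invariant ones. The constant $\hat b$ may be large. However, $2^N\kappa\ge\hat b+2$ for small $\epsilon$, and then Eq.~(\ref{shadow}) gives
\[
\|V_N-V_N^{\rm ref}\|_{2(\hat b+2)}=O(\sqrt\epsilon).
\]
The last integration therefore contributes $O(\sqrt\epsilon)$ to $W-W^{\rm ref}$, analytically in $\lambda$.

The earlier steps contribute $\mathcal E_j-\mathcal E_j^{\rm ref}$. We Taylor expand these as in Eq.~(\ref{trim}). Their terms of dimension $\mathfrak d\le3$ are local, and add $O(\gamma^{-j/2}\delta_j^{\mathfrak d-3})$ to $W$. The other terms add
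\[
\sum_{j<N}O(\gamma^{-j/2}\delta_j)=O(\sqrt\epsilon).
\]
Extending the sum of local terms to all $j\ge0$ also costs $O(\sqrt\epsilon)$, and makes their coefficients independent of the drive. Up to a constant,
\begin{equation}\label{W}
W=W^{\rm ref}+\big\langle Q_\epsilon(f)+f\cdot Y^0\partial_yf\big\rangle_y+O(\sqrt\epsilon).
\end{equation}
Here $\langle\cdot\rangle_y$ is the average over a period, $Q_\epsilon$ is a cubic polynomial, and the matrix $Y^0$ is independent of $\epsilon$. By Cauchy's estimate in $\lambda$, the error contributes $O((1+l)^2\sqrt\epsilon)$ to Eq.~(\ref{probe}), as required.

\section{GAUGE INVARIANCE AND THE CURRENT}\label{sec:current}

\subsection{Coupling to the Vector Potential}

Take a constant drive. Modes with $|p|\le1/2$ are untouched until the last integration. Their exact two-point function is $\hat S-\hat S\Sigma\hat S$, where $\Sigma=O(\sqrt\epsilon)$ is the bilinear kernel produced by that integration. It therefore equals
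\[
[D(p)+\Gamma\cdot f]^{-1}+O(\sqrt\epsilon).
\]
If $\epsilon\vec a$ is an allowed momentum of the torus, a gauge transformation removes $\vec a$ from Eq.~(\ref{H}) and shifts $\vec p$ to $\vec p+\vec a$. Such $\vec a$ become dense as $L\to\infty$. Letting $\epsilon\to0$ and comparing Eqs.~(\ref{D}) and (\ref{Gamma}), we find $v'=v$. In the normalized fields, the current vertex is thus $c\sigma_i$.

\subsection{Removing the Cutoff}

The derivative of $W^{\rm ref}$ gives the current $-c\,\mathrm{tr}\,\sigma_iG_\Lambda(x,x)$, with $G_\Lambda=\mathcal D_\Lambda^{-1}\chi_\Lambda$. Its cutoff involves frequencies. We compare it with the real-time current
\[
j_{\Lambda,i}(s)=c\int\frac{d^2p}{(2\pi)^2}\,\chi^{\rm sp}\,\mathrm{tr}\,\sigma_i\Pi_{\vec p}(s),
\qquad\chi^{\rm sp}=\chi(\vec p/\Lambda).
\]
This function is entire in $e^{\eta s}$. By Eq.~(\ref{green}), its value at $s_1-iy$ is $-c\,\mathrm{tr}\,\sigma_i(\chi^{\rm sp}G)(x,x)$. The equal-time jump of $G$ drops out of the trace.

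Split $\Phi=\Phi_0+\Phi_1$, with $\Phi_0=\Gamma\cdot f(-\infty)$. Let $S=(D+\Phi_0)^{-1}$ and $S_\Lambda=(D+\chi_\Lambda\Phi_0)^{-1}\chi_\Lambda$. Both are $O(1/(1+|p|))$, and they agree for $|p|\le\Lambda/2$. We have
\[
G_\Lambda=\sum_{n=0}^3(-S_\Lambda\Phi_1)^nS_\Lambda+(S_\Lambda\Phi_1)^4G_\Lambda ,
\]
and the same identity holds for $G$ and $S$.

The last term contains five propagators. Each has bounded Schatten $4$-norm per unit volume. Each differs from its counterpart in $\chi^{\rm sp}G$ by $O(1/\Lambda)$ in operator norm, by Eq.~(\ref{inverse}). Replacing them one at a time and using H\"older's inequality, we see that this term changes Eq.~(\ref{probe}) by $O(1/\Lambda)$, uniformly in $l$.

In the term of order $n\le3$, expand $\Phi_1$ in Fourier modes with frequencies $\omega_1,\dots,\omega_n$. The coefficients decay exponentially and the momentum integrals grow at most as powers of $\Lambda$, so we may assume $\sum|\omega_i|\le\Lambda/8$. The two integrands then agree for $|p|\le\Lambda/4$.

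For $|p|>\Lambda/4$, expand their difference in $(\Phi_0,\omega)$ through order $2-n$, with no expansion if $n=3$. The remainder is $O((1+|\omega|)^3|p|^{-4})$ and contributes $O(1/\Lambda)$. The Taylor coefficients are finite, since $\vec p$ is cut off and the traces are $O(p_0^{-2})$. The terms without $\omega$ are the second-order expansion of the difference for a constant source $\Phi_0+\Phi_1$. They therefore form a quadratic polynomial in $f$. The one remaining term is linear in $\partial_yf$, and by scaling its coefficient is independent of $\Lambda$.

Finally, for real $s$, the cutoff in $\vec j_\Lambda$ is centered at $\vec p=0$, while that in $\vec j^{\,D}$ is centered at $\vec q=0$. By Eq.~(\ref{adiab}),
\[
j_{\Lambda,i}-j^D_i=-c\int\frac{d^2q}{(2\pi)^2}
\Big[\chi\Big(\frac{\vec q-\vec a}\Lambda\Big)-\chi\Big(\frac{\vec q}\Lambda\Big)\Big]\hat d_i+O(\Lambda^{-1}).
\]
The integral is $\Lambda^2$ times a smooth function of $f/\Lambda$. It is thus another quadratic polynomial in $f$, up to $O(1/\Lambda)$.

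Since $1/\Lambda=O(\epsilon)$, Eqs.~(\ref{probe}) and (\ref{W}) now give
\begin{equation}\label{almost}
\frac{\vec J(s/\epsilon)}{\epsilon^2}=\vec j^{\,D}(s)+\vec{\mathcal P}_\epsilon(f(s))+Y\dot f(s)+O(\sqrt\epsilon).
\end{equation}
The quadratic polynomial $\vec{\mathcal P}_\epsilon$ and the matrix $Y$ are the same for all drives, and $Y$ is independent of $\epsilon$.

\subsection{Local Terms}

For a constant drive $\vec j^{\,D}=0$. Equation~(\ref{almost}) then reads $\epsilon^{-2}\vec J=\vec{\mathcal P}_\epsilon(f)+O(\sqrt\epsilon)$, uniformly for $f$ in a closed ball avoiding $m=0$. Here $\vec J$ is the gradient of the equilibrium free energy density with respect to $\vec A$. By gauge invariance the free energy is periodic in $\vec A$, so $\vec J$ has zero mean over a cell of size $O(1/L)$.

Letting $L\to\infty$, we find $\vec{\mathcal P}_\epsilon=O(\sqrt\epsilon)$ throughout the ball. The degree is fixed, so all its coefficients are $O(\sqrt\epsilon)$. We may therefore drop $\vec{\mathcal P}_\epsilon$ for every drive.

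If $\vec a\equiv0$, rotation symmetry makes both $\vec J$ and $\vec j^{\,D}$ vanish. Hence $Y$ does not act on $\dot m$. Its remaining $2\times2$ block is the term linear in frequency of two-source kernels. These obey $\mathcal K_{ij}(\omega)=\mathcal K_{ji}(-\omega)$, in Eq.~(\ref{W}) and for either cutoff, so the block is antisymmetric. It is real because $\vec J$ and $\vec j^{\,D}$ are real. Thus $Y\dot f=(C_b/2\pi)\,\hat z\times\dot{\vec a}$ for a real constant $C_b$. This proves Theorem~1.

\section{SUMMARY}\label{sec:summary}

Near its topological transition, the weakly interacting Haldane model carries the same time-dependent current as a free Dirac cone, apart from a constant background Hall term. The statement holds at fixed coupling, for drives that close and reopen the gap, and beyond linear response. Interactions enter the response of the cone only through its velocity and the scale of its mass. Both drop out for a fast symmetric quench, where the Hall conductivity changes by $2e^2/3h$.

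The order of limits is part of the result. The quench lasts a time $\tau/\epsilon$, and we take $\epsilon\to0$ before $\tau\to0$. We have not treated a quench that is instantaneous on the lattice scale, or drives outside the admissible class. The constant in Eq.~(\ref{main}) grows with the observation time and the sharpness of the quench, and we have not optimized it. The result thus concerns any fixed number of inverse gaps, and is compatible with thermalization at later times \cite{Schuler}. The lifetime of the fractional response at a fixed gap remains open.

\end{document}
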